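\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\cc}{\mathcal C}
\newcommand{\cg}{\mathcal G}
\newcommand{\ca}{\mathcal A}
\newcommand{\sse}{\subseteq}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}

\title[Coherent matrices and almost Souslin Kurepa trees]{Coherent matrices of elementary submodels and almost Souslin Kurepa trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

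\begin{document}

\begin{abstract}
We show in ZFC that finite continuous matrices of countable elementary submodels, with isomorphisms that fix intersections, add a Kurepa tree all of whose finite powers are almost Souslin, and remain so in every c.c.c.\ extension. The number of branches can be any $\lambda>2^{\aleph_0}$. Larger matrices do the same at every regular uncountable cardinal. The original poset of Kuzeljevic and Todorcevic has to be modified for this, since under GCH its tree has a stationary antichain. We also show that $\Diamond^+$ together with a morass does not yield an almost Souslin Kurepa tree, while $V=L$ does.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the forcing with finite matrices of countable elementary submodels of $H_\theta$, which was introduced by Todorcevic \cite{pfa} and studied for its own sake by Kuzeljevic and Todorcevic \cite{kt}. The generic matrix determines a tree with a branch for each ordinal below $\omega_2$. The main theorem of \cite{kt} states that, under CH, the poset $\cp_c$ of continuous matrices makes it an almost Souslin Kurepa tree: the level set of every antichain is nonstationary. Constructions with countable conditions had been proposed earlier, in an unpublished note of Todorcevic cited in \cite{kt} and, from GCH and with arbitrarily many branches, by Golshani \cite{golshani}.

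We use matrices whose isomorphisms fix intersections, as in the symmetric systems of Asper\'o and Mota \cite{am}. Our main result, Theorem \ref{main}, holds over an arbitrary ground model. For every regular uncountable $\kappa$ and every cardinal $\lambda>2^{<\kappa}$, the generic matrix determines a $\kappa$-tree with exactly $\lambda$ cofinal branches such that all its finite powers are almost Souslin, and this remains true after any $\kappa$-c.c.\ forcing. For $\kappa=\omega_1$ the conditions can be finite. In particular such trees are compatible with Martin's axiom and a large continuum. The posets are close to those by which Miyamoto \cite{m1,m2,m3} forced morass-like matrices and Kurepa trees with many branches, and Sections \ref{prelim}--\ref{kurepa} adapt known arguments from these papers and from \cite{am,kt}. The new point is Lemma \ref{key}, which gives genericity on a club of rows.

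A change of the poset cannot be avoided. We prove in Theorem \ref{counter} that under GCH the tree added by $\cp_c$ has a stationary antichain. So \cite[Theorem 6.3]{kt} does not hold as stated, and Theorem \ref{main} repairs it as well as strengthening it. The same diagonal argument shows that our requirement $\lambda<\theta$ is sharp.

It is natural to ask whether a standard combinatorial principle can replace the forcing. According to \cite[Theorem 3.1]{golshani}, an $(\omega_1,1)$-morass does. We show in Theorem \ref{none} that this is not so, even in the presence of $\Diamond^+$. In particular, no inaccessible cardinal is needed for a model without almost Souslin Kurepa trees. The morass was used in \cite{golshani} to answer Zakrzewski's question whether such a tree exists in $L$. Theorem \ref{L} confirms the positive answer by a different proof.

\section{Preliminaries}\label{prelim}

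A $\kappa$-tree is a tree $T$ of height $\kappa$ whose levels $T_\delta$ have size $<\kappa$. By $T^n$ we mean $\bigcup_{\delta<\kappa}(T_\delta)^n$, ordered coordinatewise. An antichain is \emph{stationary} if it meets stationarily many levels, and a tree is \emph{almost Souslin} if it has no stationary antichain.

Fix cardinals $\kappa,\lambda,\theta$ such that $\kappa$ and $\theta$ are regular and uncountable and
\[2^{<\kappa}<\lambda<\theta .\]
Let $\mathfrak H=(H_\theta,\in,<_\theta,\kappa,\lambda)$, where $<_\theta$ well-orders $H_\theta$. The letter $\chi$ always denotes a sufficiently large regular cardinal. A \emph{model} is an $M\prec\mathfrak H$ of size $<\kappa$ whose \emph{height} $\delta_M=M\cap\kappa$ is an ordinal. Elements of $M$ of size $<\kappa$ are subsets of $M$. If $M$ and $N$ are isomorphic models, $\varphi_{MN}$ is the unique isomorphism from $M$ to $N$. It fixes $M\cap H_\kappa$ pointwise, so $\delta_M=\delta_N$. It maps each model $K\in M$ isomorphically onto the model $\varphi_{MN}(K)$.

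A \emph{chain} is a sequence $\seq{M_\xi:\xi\in I}$ of models, indexed by an interval of ordinals, such that $M_\xi\in M_\eta$ for $\xi<\eta$, and $M_\eta$ is the union of the earlier terms for limit $\eta>\min I$. Applying $\varphi_{MN}$ termwise to a chain that ends with $M$ gives a chain that ends with $N$.

\begin{definition}
Let $p$ be a set of pairs $(\xi,M)$, where $M$ is a model and $\xi\le\delta_M$. Its rows are the sets $p(\xi)=\{M:(\xi,M)\in p\}$, and $\supp(p)=\{\xi:p(\xi)\ne\emptyset\}$. We call $p$ a \emph{coherent matrix}, or just a \emph{matrix}, if:
\begin{enumerate}
\item any $M,N\in p(\xi)$ are isomorphic, and $\varphi_{MN}$ fixes $M\cap N$ pointwise;
\item if $\xi<\eta$ are in $\supp(p)$, each member of $p(\xi)$ belongs to a member of $p(\eta)$;
\item $\varphi_{MN}[p\cap M]=p\cap N$ for all $M,N\in p(\xi)$.
\end{enumerate}
\end{definition}

Heights are constant on rows and increase strictly with the index. So if $N\in p(\eta)$, then $p\cap N$ consists of the pairs $(\xi,K)\in p$ with $K\in N$, and $\xi<\eta$ for all of them. A directed union of matrices is a matrix.

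\begin{lemma}\label{interp}
Let $p$ be a matrix, $\eta<\zeta$ and $x\in N\in p(\zeta)$. If $x$ belongs to a member of $p(\eta)$, then $x\in M\in N$ for some $M\in p(\eta)$. Consequently $p\cap N$ is a matrix with support $\supp(p)\cap\zeta$.
\end{lemma}

\begin{proof}
Take $M'\in p(\eta)$ and $N'\in p(\zeta)$ with $x\in M'\in N'$. Then $M=\varphi_{N'N}(M')$ is in $p(\eta)$ by (3), and contains $x$ by (1).
\end{proof}

The next lemma is the amalgamation of symmetric systems from \cite{am}.

\begin{lemma}\label{amalg}
Let $q,r$ be matrices, $N\in q(\delta)$, $q\cap N\sse r\sse N$ and $\supp(r)\sse\delta$. Then
\[\textstyle s=q\oplus r=q\cup\bigcup_{N'\in q(\delta)}\varphi_{NN'}[r]\]
is a matrix, $s\cap N=r$, and
\begin{equation}\label{inside}
\textstyle s\cap K\sse q\cup\bigcup\,(q(\delta)\cap K)\quad\text{whenever }K\in q(\eta)\text{ and }\eta>\delta.
\end{equation}
\end{lemma}

\begin{proof}
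Each $r_{N'}=\varphi_{NN'}[r]$ is a matrix. By (2) and (3) for $q$, the part of $s$ below $\delta$ is the union of these matrices. An element of $r_{N''}\cap N'$ is fixed by $\varphi_{N''N'}$, so it lies in $r_{N'}$. Hence $s\cap N'=r_{N'}$, which gives (3) for row $\delta$. Clause (2) follows from (2) for $q$ and for the $r_{N'}$. Lemma \ref{interp} for $q$ gives (\ref{inside}).

Let $K,K'\in q(\eta)$ with $\eta>\delta$. The map $\varphi_{KK'}$ sends $q\cap K$ to $q\cap K'$. For $N'\in q(\delta)\cap K$ it sends $r_{N'}$ to $r_{\varphi_{KK'}(N')}$. By (\ref{inside}) and symmetry, (3) holds above $\delta$.

Finally let $K\in r_{N'}(\xi)$ and $K'\in r_{N''}(\xi)$. Put $\psi=\varphi_{N'N''}$, so that $\varphi_{KK'}=\varphi_{\psi(K)K'}\circ\psi\rest K$. A point of $K\cap K'$ is fixed by $\psi$. It therefore lies in $\psi(K)\cap K'$ and is fixed by $\varphi_{\psi(K)K'}$ too. This proves (1). The two maps send $s\cap K=r_{N'}\cap K$ first onto $r_{N''}\cap\psi(K)$ and then onto $r_{N''}\cap K'=s\cap K'$, which proves (3).
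\end{proof}

\begin{definition}
For $\kappa=\omega_1$, let $\cs$ be the set of finite matrices $p$ such that:
\begin{enumerate}
\item[(4)] for each $(\eta,N)\in p$ there is a chain $\seq{M_\xi:\eta^-\le\xi\le\eta}$ with $p\cap N\sse M_{\eta^-}$ and $M_\eta=N$, where $\eta^-=\sup\{\xi+1:\xi\in\supp(p)\cap\eta\}$.
\end{enumerate}
For arbitrary $\kappa$, let $\cc$ be the set of matrices $p$ of size $<\kappa$ such that $\supp(p)$ is a successor ordinal, the last row has a single member (the \emph{top} of $p$), and:
\begin{enumerate}
\item[(5)] if $\delta$ is a limit ordinal and $x\in N\in p(\delta)$, then $x\in M\in N$ for some $\xi<\delta$ and $M\in p(\xi)$.
\end{enumerate}
Both sets are ordered by reverse inclusion.
\end{definition}

By (3), it is enough to verify (4) for one model in each row.

\section{Properness}

In the next three lemmas $\kappa=\omega_1$.

\begin{lemma}\label{amalgS}
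If $q\in\cs$, $N\in q(\delta)$, $q\cap N\sse r\sse N$ and $r\cup\{(\delta,N)\}\in\cs$, then $q\oplus r\in\cs$.
\end{lemma}

\begin{proof}
By Lemmas \ref{interp} and \ref{amalg}, $s=q\oplus r$ is a matrix with $s\cap N=r$. So the chains for $r\cup\{(\delta,N)\}$ witness (4) in the rows up to $\delta$. By (\ref{inside}), the chains for $q$ still witness (4) above $\delta$.
\end{proof}

Call a countable model $N$ \emph{approachable} if for all $x\in N$ and $\xi<\delta_N$ there is a chain indexed by $[\xi,\delta_N]$ whose first term contains $x$ and whose last term is $N$.

\begin{lemma}\label{trace}
If $N^*\prec H_\chi$ is countable and $\mathfrak H\in N^*$, then $N=N^*\cap H_\theta$ is approachable.
\end{lemma}

\begin{proof}
Let $N=\{x_n:n<\omega\}$ with $x_0=x$. Split $[\xi,\delta_N)$ into consecutive intervals $I_n$, each with a last element. By elementarity choose in $N^*$, one after another, chains indexed by $I_n$ whose first term contains $x_n$ and the last term of the preceding chain, if any. All their terms belong to $N$, and their union is $N$. Concatenate them and append $N$.
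\end{proof}

\begin{lemma}\label{strong}
Let $N$ be approachable and $\delta=\delta_N$. Then $r\cup\{(\delta,N)\}\in\cs$ for every $r\in\cs\cap N$. Any condition containing $(\delta,N)$ forces that the generic filter meets every ground model dense subset of $\cs\cap N$. In particular $\cs$ is strongly proper.
\end{lemma}

\begin{proof}
The first assertion is immediate. If $(\delta,N)\in q\in\cs$, then $q\cap N\in\cs\cap N$. By Lemma \ref{amalgS}, every extension of $q\cap N$ in $\cs\cap N$ is compatible with $q$. This gives the second assertion, and Lemma \ref{trace} gives the third.
\end{proof}

\begin{lemma}\label{closed}
Every decreasing sequence in $\cc$ of length $<\kappa$ has a lower bound.
\end{lemma}

\begin{proof}
Let $u$ be its union. If the supports are eventually constant, then $u\in\cc$. Otherwise $\gamma=\supp(u)$ is a limit ordinal, the union $M$ of the tops is a model with $u\sse M$, and $u\cup\{(\gamma,M)\}\in\cc$.
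\end{proof}

From now on $\cg$ is generic over $V$ for $\cc$, or for $\cs$ if $\kappa=\omega_1$, and $G=\bigcup\cg$. The words ``model'', $H_\theta$ and $H_\chi$ keep their meaning in $V$. Any fewer than $\kappa$ members of a $\cc$-generic filter have a lower bound in it. So for either poset a condition $p$ is in $\cg$ if and only if $p\sse G$.

\begin{lemma}\label{generic}
\emph{(a)} For every $x\in H_\theta$ and $\gamma<\kappa$ there are $\xi>\gamma$ and $N^*\prec H_\chi$ in $V$ such that $x\in N^*\cap H_\theta\in G(\xi)$ and $\cg\cap N^*$ meets every maximal antichain that belongs to $N^*$.

\emph{(b)} $G$ is a matrix with support $\kappa$ which satisfies \emph{(5)}.
\end{lemma}

\begin{proof}
(a) We argue by density below a given $p$. For $\cs$, apply Lemmas \ref{trace} and \ref{strong} to an $N^*$ containing $\mathfrak H,p,x,\gamma$.

In $\cc$, any model containing a condition can be put on it as a new top. By Lemma \ref{closed} we may thus assume $\gamma\in\supp(p)$. Choose increasing $N_n\prec H_\chi$ of size $<\kappa$ with $N_n\cap\kappa\in\kappa$, and decreasing $p_n\in N_n$, starting with $p_0=p$ and $\mathfrak H,x\in N_0$. Let $p_{n+1}$ extend a member of each maximal antichain in $N_n$, and let its top contain $N_n\cap H_\theta$. Put $N^*=\bigcup_nN_n$. The lower bound from Lemma \ref{closed} has top $N^*\cap H_\theta$ and forces what we want.

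(b) For $\cc$ this follows from (a). Let $(\eta,N)\in p\in\cs$, take a chain as in (4), and let $\eta^-\le\xi<\eta$. Since $\eta^-\le\delta_{M_{\eta^-}}$, we have $\xi\le\delta_{M_\xi}$. Put $r=(p\cap N)\cup\{(\xi,M_\xi)\}$. The two pieces of the chain show that $r\cup\{(\eta,N)\}\in\cs$. So $p\oplus r$ is an extension of $p$ containing $(\xi,M_\xi)$. Together with (a) this shows that $\supp(G)=\omega_1$. If $\eta$ is a limit ordinal and $x\in N$, we can choose $\xi$ with $x\in M_\xi$, which gives (5).
\end{proof}

\section{Preserving cardinals}

\begin{lemma}\label{cc}
$\cs$ and $\cc$ have the $(2^{<\kappa})^+$-c.c.
\end{lemma}

\begin{proof}
Given conditions $p_i$ for $i<(2^{<\kappa})^+$, take models $M_i\ni p_i$. As $\kappa$ is regular, $(2^{<\kappa})^{<\kappa}=2^{<\kappa}$, so we may assume that the $M_i$ form a $\Delta$-system with root $R$. The structures $(M_i,p_i,x)_{x\in R}$ have at most $2^{<\kappa}$ isomorphism types. Take $i\ne j$ of the same type and let $\delta=\delta_{M_i}$. Then $u=p_i\cup p_j$ is the part of $\{(\delta,M_i),(\delta,M_j)\}\oplus p_i$ below $\delta$. Hence $u$ is a matrix and $u\cap M_i=p_i$. For $\cs$, the chains for $p_i$ show that $u$ is a condition. For $\cc$, the matrix $u$ satisfies (5), and we put a model containing $u$ on top of it.
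\end{proof}

Thus both posets preserve all cardinals $\le\kappa$ and all cardinals $>2^{<\kappa}$. If $2^{<\kappa}=\kappa$, they preserve all cofinalities.

\section{Kurepa tree}\label{kurepa}

We define the tree as in \cite{kt}, but with $\lambda$ in place of $\omega_2$. For $\alpha<\theta$ let $f_\alpha:\kappa\to\kappa$ be given by
\begin{equation}\label{f}
f_\alpha(\xi)=\begin{cases}\otp(M\cap\alpha)&\text{if }\alpha\in M\in G(\xi),\\ 0&\text{if no member of }G(\xi)\text{ contains }\alpha.\end{cases}
\end{equation}
By (1), the choice of $M$ does not matter. Let $T=\{f_\alpha\rest\delta:\alpha<\lambda,\ \delta<\kappa\}$.

\begin{lemma}\label{levels}
If $M\in G(\delta)$, then $T_\delta=\{f_\alpha\rest\delta:\alpha\in M\cap\lambda\}$. Hence $T$ is a $\kappa$-tree with at least $\lambda$ cofinal branches.
\end{lemma}

\begin{proof}
Let $\alpha<\lambda$. If no member of $G(\delta)$ contains $\alpha$, then $f_\alpha\rest\delta=f_0\rest\delta$ by (2). Otherwise take $N\in G(\delta)$ containing $\alpha$, and let $\beta=\varphi_{NM}(\alpha)$. Then $\beta<\lambda$, as $\lambda$ is a constant of $\mathfrak H$. By Lemma \ref{interp}, $f_\alpha\rest\delta$ can be computed from $G\cap N$, and $f_\beta\rest\delta$ from $G\cap M$. So they are equal by (3). Finally, any two ordinals below $\lambda$ lie in a common model of $G$, so the $f_\alpha$ are distinct.
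\end{proof}

\section{Almost Souslin tree}

Since $\lambda<\theta$, a name for a function on $\lambda$ is a single element of $H_\theta$. By coherence, it is fixed by the isomorphism between any two models of a row that contain it. This is the idea of the following lemma.

\begin{lemma}\label{key}
Let $F:\lambda^{<\omega}\to\lambda$ belong to $V[\cg]$ or to a $\kappa$-c.c.\ forcing extension of $V[\cg]$. Then for club many $\delta<\kappa$ there is $M\in G(\delta)$ such that $\delta_M=\delta$ and $M\cap\lambda$ is closed under $F$.
\end{lemma}

\begin{proof}
Suppose first that $F\in V[\cg]$. Take a name $\dot F$ for it which is forced to be a function from $\lambda^{<\omega}$ to $\lambda$. In $V$ choose, for each $a\in\lambda^{<\omega}$, a maximal antichain $D_a$ of conditions deciding $\dot F(a)$. Put
\[X=\{(a,d,\beta):a\in\lambda^{<\omega},\ d\in D_a,\ d\Vdash\dot F(a)=\beta\}.\]
By Lemma \ref{cc} we have $|X|\le\lambda$, so $X\in H_\theta$.

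Call a model $M$ of $G$ \emph{good} if $X\in M$ and for each $a\in(M\cap\lambda)^{<\omega}$ there is a triple $(a,d,\beta)\in X\cap M$ with $d\sse G$. For such a triple $d\in\cg$ and $F(a)=\beta$. So if $M$ is good, then $M\cap\lambda$ is closed under $F$. Let $\Gamma$ be the set of $\xi$ such that $G(\xi)$ has a good member. It is unbounded by Lemma \ref{generic}(a).

\begin{claim}\label{transfer}
If $\xi\in\Gamma$ and $X\in N\in G(\xi)$, then $N$ is good.
\end{claim}

\begin{proof}
Let $M\in G(\xi)$ be good and let $\varphi=\varphi_{MN}$. By (1), $\varphi(X)=X$. Every element of $(N\cap\lambda)^{<\omega}$ is $\varphi(a)$ for some $a\in(M\cap\lambda)^{<\omega}$. Take $(a,d,\beta)\in X\cap M$ with $d\sse G$. Then $(\varphi(a),\varphi(d),\varphi(\beta))\in X\cap N$. Since $d\sse G\cap M$, clause (3) gives $\varphi(d)=\varphi[d]\sse G$.
\end{proof}

\begin{claim}
$\Gamma$ is closed.
\end{claim}

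\begin{proof}
Let $\delta<\kappa$ be a limit point of $\Gamma$. By (2), some $N\in G(\delta)$ contains $X$. Let $a\in(N\cap\lambda)^{<\omega}$. By (5) and (2), the pair $(X,a)$ belongs to a member of $G(\xi)$ for some $\xi\in\Gamma\cap\delta$. Lemma \ref{interp} gives $M\in G(\xi)$ with $(X,a)\in M\in N$. By Claim \ref{transfer}, $M$ is good. So the triple required for $a$ exists in $M\sse N$, and $N$ is good.
\end{proof}

The height of the models in row $\xi$ is a strictly increasing function of $\xi$, continuous by (5). Its fixed points in $\Gamma$ form the required club.

Now let $F$ lie in a $\kappa$-c.c.\ extension. In $V[\cg]$ choose $\nu_a<\kappa$ and $\beta_{a,i}<\lambda$ such that $F(a)\in\{\beta_{a,i}:i<\nu_a\}$ for all $a$. Take $F'\in V[\cg]$ with $F'(\seq0^\frown a)=\nu_a$ and $F'(\seq{1+i}^\frown a)=\beta_{a,i}$. If $M$ is a model and $M\cap\lambda$ is closed under $F'$, then it is closed under $F$, because $M\cap\kappa$ is an ordinal.
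\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ and $\theta$ be regular uncountable cardinals, and let $\lambda$ be a cardinal with $2^{<\kappa}<\lambda<\theta$. Let $\cg$ be generic for $\cc$, or for $\cs$ if $\kappa=\omega_1$. Then the following hold in $V[\cg]$ and in all its $\kappa$-c.c.\ forcing extensions.
\begin{enumerate}
\item[(a)] $T^n$ is almost Souslin for every $1\le n<\omega$.
\item[(b)] Every downward closed subset of $T$ of height $\kappa$ contains all proper initial segments of some $f_\alpha$ with $\alpha<\lambda$. So $T$ has exactly $\lambda$ cofinal branches and no $\kappa$-Aronszajn subtree.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $A\sse T^n$ be an antichain. For $a\in\lambda^n$ there is at most one $\xi$ with $\seq{f_{a(i)}\rest\xi:i<n}\in A$. Let $F(a)$ be this $\xi$, and let $F$ be $0$ elsewhere. Take any $\delta$ and $M$ as in Lemma \ref{key}. If $A$ meets level $\delta$, then Lemma \ref{levels} gives $a\in(M\cap\lambda)^n$ with $F(a)=\delta$. Then $\delta\in M\cap\kappa=\delta$, which is absurd. So $A$ misses a club of levels.

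(b) Suppose that $U$ is a counterexample. Let $F(\seq\alpha)$ be the least $\xi$ with $f_\alpha\rest\xi\notin U$, and take $\delta$ and $M$ as in Lemma \ref{key}. By Lemma \ref{levels}, each node of $T_\delta$ has a predecessor outside $U$. Hence $U$ has height at most $\delta$, a contradiction.
\end{proof}

Following $\cs$ by the usual c.c.c.\ iteration, we obtain:

\begin{corollary}
Martin's axiom with an arbitrarily large continuum is consistent with the existence of a Kurepa tree all of whose finite powers are almost Souslin.
\end{corollary}

\section{Matrices without coherence}

We turn to the poset of \cite{kt}. Until Corollary \ref{sharp}, $\theta\ge\omega_2$ is regular and models are countable elementary submodels of $\mathfrak H=(H_\theta,\in,<_\theta)$. Lemma \ref{trace} is unaffected. In our notation, $\cp_c$ consists of the finite sets $p$ of pairs $(\xi,M)$ such that the models in each row are isomorphic, (2) holds, and some chain $\seq{M_\xi:\xi<\omega_1}$ has $M_\xi\in p(\xi)$ for all $\xi\in\supp(p)$. The order is reverse inclusion. It is enough to give the chain up to $\max\supp(p)$, since it can always be continued.

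If $M$ and $N$ are isomorphic, then
\begin{equation}\label{rigid}
M\cap\alpha=N\cap\alpha\quad\text{and}\quad\varphi_{MN}(\alpha)=\alpha\qquad\text{for all }\alpha\in M\cap N\cap\omega_2.
\end{equation}
Indeed, for $\alpha>0$ both sets are the image of $\delta_M$ under the $<_\theta$-least surjection of $\omega_1$ onto $\alpha$. So if $G$ is the union of a $\cp_c$-generic filter, (\ref{f}) defines $f_\alpha$ for $\alpha<\omega_2$. The tree of \cite{kt} is $\{f_\alpha\rest\delta:\alpha<\omega_2,\ \delta<\omega_1\}$.

\begin{lemma}\label{strongP}
Lemma \ref{strong} holds for $\cp_c$. Moreover, if $N\in G(\delta_N)$ is approachable and $x\in N$, then $x\in M\in N$ for some $\xi<\delta_N$ and $M\in G(\xi)$.
\end{lemma}

\begin{proof}
Let $\delta=\delta_N$. For $r\in\cp_c\cap N$, follow a chain for $r$ up to its last row, and then use approachability to reach $N$ at index $\delta$. This shows that $r\cup\{(\delta,N)\}\in\cp_c$.

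Let $(\delta,N)\in q\in\cp_c$. A \emph{ladder} is a sequence $M_0\in\dots\in M_k$ taken from consecutive nonempty rows $\xi_0<\dots<\xi_k=\delta$ of $q$. Let $q^*$ consist of the pairs $(\xi_i,\varphi_{M_kN}(M_i))$, for all ladders and all $i<k$. Then $q^*\in\cp_c\cap N$, as a chain for $q$ can be moved into $N$ below $\delta$. Given $r\le q^*$ in $\cp_c\cap N$, let
\[\textstyle s=q\cup\bigcup_{N'\in q(\delta)}\varphi_{NN'}[r].\]
Every model of $q$ below $\delta$ lies on a ladder. So below $\delta$ the set $s$ is the union of the copies of $r$, and hence it has isomorphic rows and satisfies (2). Let $N'$ be the $\delta$-th term of a chain for $q$. Move a chain for $r\cup\{(\delta,N)\}$, cut off at $\delta$, by $\varphi_{NN'}$, and continue it along the chain for $q$. This shows that $s\in\cp_c$, so $r$ is compatible with $q$, as required.

For the last assertion, any $r\in\cp_c\cap N$ can be extended in $\cp_c\cap N$ by putting in the next row a model $M\in N$ that contains $r$ and $x$.
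\end{proof}

\begin{theorem}[$\mathrm{CH}+2^{\omega_1}=\omega_2$]\label{counter}
Suppose that $\theta>\omega_2$, or that $\theta=\omega_2$ and $<_\theta$ has order type $\omega_2$. Then $\cp_c$ forces that its tree has a stationary antichain.
\end{theorem}

\begin{proof}
The assumptions give a surjection $e:\omega_2\to H_{\omega_2}$ with $e(0)=\emptyset$ which is definable in $\mathfrak H$ without parameters. The \emph{shape} $\bar s\in H_{\omega_1}$ of a condition $s$ is obtained by replacing each model, as a structure, by its transitive collapse. If $\bar s=\bar d$, then $s\cup d$ is a condition.

In $V$, say that a model $K$ is \emph{$\alpha$-closed} if $K$ is approachable, $\alpha\in K\cap\omega_2$, $e(\alpha)$ is a pair $(\gamma,Z)$ with $\gamma<\omega_1$, and
\begin{quote}
for all $r\in\cp_c\cap K$ and $\xi<\delta_K$ there are $s\le r$ in $\cp_c\cap K$ and $\eta<\delta_K$ such that $(\xi,\bar s,\eta)\in Z$.
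\end{quote}
An isomorphism $\varphi:K\to K'$ maps $\cp_c\cap K$ onto $\cp_c\cap K'$. It preserves shapes, commutes with $e$ and fixes hereditarily countable sets. So if $K$ is $\alpha$-closed, then $K'$ is $\varphi(\alpha)$-closed.

In the extension let $\delta(\alpha)$ be the least $\delta$, if there is one, such that $G(\delta)$ contains an $\alpha$-closed model of height $\delta$. Let $A$ be the set of all nodes $f_\alpha\rest\delta(\alpha)$.

\begin{claim}
$A$ is an antichain.
\end{claim}

\begin{proof}
Suppose that $\delta=\delta(\beta)<\delta(\alpha)$ and $f_\alpha\rest\delta=f_\beta\rest\delta$. Let $K\in G(\delta)$ be $\beta$-closed, and note that $\beta>0$. By Lemma \ref{strongP}, $f_\beta\rest\delta$ is not identically $0$. So $\alpha$ occurs in a row below $\delta$, and therefore in some $K'\in G(\delta)$. Put $\beta'=\varphi_{K'K}(\alpha)$.

Take $\xi<\delta$ and $M\in G(\xi)\cap K$ with $\beta,\beta'\in M$. Since $f_\alpha(\xi)=f_\beta(\xi)=\otp(M\cap\beta)>0$, some member of $G(\xi)$ contains $\alpha$. It is isomorphic to $\varphi_{KK'}(M)$, which also contains $\alpha$. By (\ref{rigid}),
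\[f_\alpha(\xi)=\otp(\varphi_{KK'}(M)\cap\alpha)=\otp(M\cap\beta').\]
Hence $\beta=\beta'$, and $K'$ is $\alpha$-closed. This contradicts $\delta<\delta(\alpha)$.
\end{proof}

\begin{claim}
$A$ is stationary.
\end{claim}

\begin{proof}
Let $p\in\cp_c$, and let $\dot C$ be forced by every condition to be a club in $\omega_1$. Let $\gamma$ be the least ordinal above all elements of $\supp(p)$, and put
\[Z=\{(\xi,\bar d,\eta):\xi\le\eta<\omega_1,\ d\in\cp_c,\ d\Vdash\eta\in\dot C\}.\]
Let $c:Z\to\cp_c$ choose a witness $d$ for each triple. By CH, $Z\in H_{\omega_2}$ and $c\in H_\theta$. Fix $\alpha$ with $e(\alpha)=(\gamma,Z)$ and a model $M$ containing $p$, $c$ and $\alpha$.

If $N^*\prec H_\chi$ is countable and contains $\mathfrak H,M,\dot C$, then $N^*\cap H_\theta$ is $\alpha$-closed. So we may choose an $\alpha$-closed $K\ni M$ \emph{of least possible height} $\delta$. By Lemma \ref{strongP}, $q=p\cup\{(\gamma,M),(\delta,K)\}$ is a condition.

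For each $\xi<\delta$, the conditions $s\cup c(\xi,\bar s,\eta)$ with $s\in\cp_c\cap K$ and $(\xi,\bar s,\eta)\in Z\cap K$ form a dense subset of $\cp_c\cap K$. Each of them forces that $\dot C$ meets $[\xi,\delta)$. So $q\Vdash\delta\in\dot C$ by Lemma \ref{strongP}.

It remains to see that $q$ forces $\delta(\alpha)=\delta$. Suppose that $q\sse G$, $\delta'<\delta$, and $K'\in G(\delta')$ is $\alpha$-closed of height $\delta'$. Then $\gamma\in K'$, so $\gamma<\delta'$, and some $K''\in G(\delta')$ contains $M$. By (\ref{rigid}), $\varphi_{K'K''}(\alpha)=\alpha$. Thus $K''$ is $\alpha$-closed, contrary to the choice of $\delta$.
\end{proof}

The two claims prove the theorem.
\end{proof}

The proof of \cite[Lemma 6.1]{kt} passes genericity from one model of a row to another. This step is not justified there, because an isomorphism need not take a maximal antichain to a maximal antichain. In Claim \ref{transfer} it is justified by the equation $\varphi(X)=X$.

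We now return to $\cs$, and show that Theorem \ref{main} does not extend to all $\theta$ branches.

\begin{corollary}\label{sharp}
If $<_\theta$ has order type $\theta$, then $\cs$ forces that the tree $\{f_\alpha\rest\delta:\alpha<\theta,\ \delta<\omega_1\}$ has a stationary antichain.
\end{corollary}

\begin{proof}
Repeat the last proof for $\cs$, with a definable surjection $e:\theta\to H_\theta$ and with $\alpha<\theta$. In the definition of $\alpha$-closed, replace $(\xi,\bar s,\eta)\in Z$ by ``$s\le d$ for some $(\xi,d,\eta)\in Z\cap K$''. In the second claim, let $Z$ consist of the triples $(\xi,d,\eta)$ where $d$ ranges over a fixed maximal antichain deciding $\min(\dot C\setminus\xi)$ and $\eta$ is the value decided. Then $Z\in H_\theta$ by Lemma \ref{cc}. The conditions $s$ themselves form the required dense sets, so $c$ is not needed. Lemmas \ref{strong} and \ref{generic}(b) replace Lemma \ref{strongP}. By (3), both uses of (\ref{rigid}) now concern two models in one row of $G$, so (1) replaces it.
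\end{proof}

\section{Diamonds and morasses}

Recall that $\Diamond^+$ asserts the existence of countable sets $\ca_\xi\sse P(\xi)$, for $\xi<\omega_1$, such that for every $X\sse\omega_1$ there is a club $C$ with $X\cap\xi,\ C\cap\xi\in\ca_\xi$ for all $\xi\in C$. It implies that there is a Kurepa tree. Both $\Diamond^+$ and the existence of an $(\omega_1,1)$-morass hold in $L$; see \cite{devlin} for these facts. A morass remains one in any extension with the same cardinals.

\begin{theorem}[$V=L$]\label{none}
There is a cardinal preserving forcing extension in which $\Diamond^+$ holds, there is an $(\omega_1,1)$-morass, and every Kurepa tree has a stationary antichain.
\end{theorem}

\begin{proof}
Every Kurepa tree $U$ has distinct cofinal branches $b_\alpha$, $\alpha<\omega_2$, such that each node of $b_0$ lies on $\omega_2$ of them. Indeed, among any $\omega_2$ branches at most $\omega_1$ are unsuitable as $b_0$. We take $\omega_1$ as the underlying set of $U$. Let $Q(U,\vec b)$ consist of the pairs $(a,B)$ where $a\sse U$ is a countable antichain, $B\sse\omega_2$ is countable, $0\in B$, and $a\cap b_\alpha=\emptyset$ for all $\alpha\in B$. The order is reverse inclusion in both coordinates. For every such pair, $\omega_2$ of the $b_\alpha$ miss $a$, namely those through a high enough node of $b_0$.

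We insert these posets into the standard iteration for $\Diamond^+$. Let $\seq{P_i,\dot Q_i:i<\omega_3}$ be a countable support iteration with limit $P=P_{\omega_3}$. The poset $Q_0$ adds a sequence $\seq{\ca_\xi:\xi<\omega_1}$ of countable sets $\ca_\xi\sse P(\xi)$ by countable initial segments. Each later $\dot Q_i$ is of one of two kinds.
\begin{itemize}
\item At a \emph{club coordinate} we have a name $\dot X_i$ for a subset of $\omega_1$. Conditions are the closed bounded $c\sse\omega_1$ such that $X_i\cap\xi,\ c'\cap\xi\in\ca_\xi$ for all $\xi\in c'$, where $c'$ is the set of limit points of $c$. They are ordered by end extension.
\item At an \emph{antichain coordinate}, $\dot Q_i$ names a poset $Q(U,\vec b)$.
\end{itemize}
We view conditions as countable partial functions. A condition is \emph{determined} if all its values are canonical names for ground model sets. Its \emph{stem} at $i$ is then its value at $i$, with the set $B$ omitted if $i$ is an antichain coordinate. Stems lie in $H_{\omega_1}$. Two determined conditions with the same stems on their common domain are compatible, as we can take unions of the sets $B$.

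\begin{claim}\label{limit}
For each $k\le\omega_3$, the poset $P_k$ adds no countable sequences of ordinals, its determined conditions are dense, and it has the $\omega_2$-c.c.
\end{claim}

\begin{proof}
We use induction on $k>0$. Let $N\prec H_\chi$ be countable and contain the iteration, $k$ and a given $p_0\in P_k$. Put $\delta=N\cap\omega_1$. Let $\seq{p_n:n<\omega}$ be an \emph{$N$-generic sequence}, that is, a decreasing sequence in $P_k\cap N$ meeting all dense open sets in $N$.

By the induction hypothesis, for $i\in N\cap k$ the conditions $p_n\rest i$ decide each $p_m(i)$ as an element of $N$. Let $z_i$ be the union of these values, taken coordinatewise for pairs. Then $z_0$ has length $\delta$. At a club coordinate $z_i$ is closed and unbounded in $\delta$, and the conditions $p_n\rest i$ together decide $\dot X_i\cap\delta$ as some $x_i$.

Define $q$ on $N\cap k$ by $q(i)=z_i\cup\{\delta\}$ at club coordinates and $q(i)=z_i$ at antichain coordinates. Let $q(0)$ extend $z_0$ by any countable $\ca_\delta\sse P(\delta)$ containing $x_i$ and $z_i'\cap\delta$ for all club coordinates $i\in N\cap k$. By induction on $i$, $q\rest i$ is a condition below every $p_n\rest i$. This proves the first two assertions. The third follows by CH and a $\Delta$-system argument on domains and stems.
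\end{proof}

So cardinals are preserved, and $P_k$ has a dense subset of size $\le\omega_2$ for $k<\omega_3$. Each subset of $\omega_2$ in the final model appears at some stage $k<\omega_3$. By GCH and the usual bookkeeping, we arrange that every $X\sse\omega_1$ and every pair $(U,\vec b)$ of the final model is treated at some coordinate. The sets of limit points of the generic clubs then witness $\Diamond^+$, and the morass of $L$ survives. The next claim finishes the proof.

\begin{claim}\label{stat}
$P$ forces that the antichain added at an antichain coordinate $i$ is stationary.
\end{claim}

\begin{proof}
Let $\dot C$ be a $P$-name for a club, and let $w_0$ be determined with $i\in\dom(w_0)$. Take $W\prec H_\chi$ of size $\omega_1$, closed under countable sequences and containing the iteration, $i$, $\dot C$ and $w_0$. Then $H_{\omega_1}\sse W$. Let $\dot b_\alpha$ be the $P_i$-names for the branches used at $i$. Choose $\alpha\in\omega_2\setminus W$ and $u_0\le w_0\rest i$ forcing that $\dot b_\alpha$ misses the stem of $w_0$ at $i$.

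Call $(u,w)$ \emph{suitable} if $w\le w_0$ is a determined condition in $W$, $u\le w\rest i$ is in $P_i$, and $u$ forces that $\dot b_\alpha$ misses the stem of $w$ at $i$. Let $(u,w)$ be suitable, let $D\in W$ be dense open in $P$, and let $E$ be dense open in $P_i$. We find a suitable $(u',w')\in E\times D$ with $u'\le u$ and $w'\le w$.

Replace $w\rest i$ by $u$, and add $\alpha$ to the set $B$ at coordinate $i$. The result is a condition below $w$. Extend it to a determined $v\in D$. The sequence of stems of $v$ on $\dom(v)\cap W$ belongs to $W$. By elementarity, some determined $w'\le w$ in $D\cap W$ has these stems at these coordinates. As $\dom(w')\sse W$, the conditions $v\rest i$ and $w'\rest i$ are compatible. Let $u'\in E$ extend both. Now $v$ and $w'$ have the same stem at $i$, and $v\rest i$ forces that $\dot b_\alpha$ misses it. So $(u',w')$ is suitable.

Take a countable $N\prec H_\chi$ containing $W$, $\alpha$, $u_0$ and the parameters that we put in $W$. Then $M=N\cap W\prec H_\chi$, and $M\cap\omega_1=N\cap\omega_1$. Call this ordinal $\delta$. Repeating the step above inside $N$, we obtain suitable pairs $(u_n,w_n)$ such that $\seq{u_n}$ is an $N$-generic sequence in $P_i$ and $\seq{w_n}$ is an $M$-generic sequence in $P$.

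Form $q$ as in Claim \ref{limit}, using the $u_n$ below $i$ and the $w_n$ from $i$ on, and putting in $\ca_\delta$ the sets required by both sequences. Then $q\rest i\le u_n$ and $q\le w_n$ for all $n$. In particular $q\Vdash\delta\in\dot C$.

Let $q(i)=(a,B)$. Both $a$ and $B$ are subsets of $M$, so $\alpha\notin B$. The condition $q\rest i$ forces that $\dot b_\alpha$ misses $a$. Being $(N,P_i)$-generic, it also forces that $a$ lies below level $\delta$ and that $\dot b_\alpha$ splits below $\delta$ from each $\dot b_\beta$ with $\beta\in B$. Hence we may strengthen $q$ by adding to $a$ the node of $\dot b_\alpha$ on level $\delta$. The resulting condition forces that the antichain meets a level in $\dot C$.
\end{proof}

This completes the proof of the theorem.
\end{proof}

The following statement was announced in \cite{golshani}. Our proof uses condensation in the manner of the constructions by Jensen and Devlin of a Kurepa tree without Aronszajn subtrees; see \cite{devlin2}.

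\begin{theorem}[$V=L$]\label{L}
There is an almost Souslin Kurepa tree.
\end{theorem}

\begin{proof}
We build $U\sse2^{<\omega_1}$ level by level, giving every node both immediate successors. Let $\delta$ be a limit ordinal. The set
\[E_\delta=\{\nu:L_\nu\models\mathrm{ZF}^-\text{ and }\omega_1^{L_\nu}=\delta\}\]
is bounded in $\omega_1$. Let $N_\delta$ be the least $L_\beta\models\mathrm{ZF}^-$ which contains $U\rest\delta$ and in which $\delta$ and $L_{\sup E_\delta}$ are countable. Call a cofinal branch $t\in2^\delta$ of $U\rest\delta$ \emph{$\nu$-generic} if it passes through every dense subset of $U\rest\delta$ that belongs to $L_\nu$. Let $U_\delta$ consist of the cofinal branches $t\in N_\delta$ of $U\rest\delta$ such that
\[\text{for each }\nu\in E_\delta,\text{ either }t\in L_\nu\text{ or }t\text{ is }\nu\text{-generic}.\]
Inductively, all levels are countable and every node has extensions on all higher levels. Indeed, inside $N_\delta$ any node of $U\rest\delta$ extends to a cofinal branch that is $\nu$-generic for all $\nu\in E_\delta$.

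The tree $U$ is a definable element of $L_{\omega_2}$. If $M\prec L_{\omega_2}$ is countable, $\delta=M\cap\omega_1$ and $L_\nu$ is the transitive collapse of $M$, then $\nu\in E_\delta$, and each $X\sse U$ in $M$ collapses to $X\cap(U\rest\delta)$.

Let $A\in M$ be an antichain, and suppose that $t\in A\cap U_\delta$. If $t\in L_\nu$, then $t=b\rest\delta$ for a cofinal branch $b\in M$. As the only initial segment of $b$ in $A$, the node $t$ then belongs to $M$, which is impossible. So $t$ is $\nu$-generic. The nodes with no proper extension in $A$ form a dense set in $M$, so one of them lies strictly below $t$. This is impossible too. Hence $A$ misses a club of levels, and $U$ is almost Souslin.

Let $M_\delta$ be the Skolem hull of $\delta$ in $L_{\omega_2}$, and let $C$ be the club of all $\delta$ with $M_\delta\cap\omega_1=\delta$. For $\delta\in C$ let $L_{\nu_\delta}$ be the collapse of $M_\delta$. We define an increasing sequence of $\nu_\delta$-generic nodes $t_\delta\in U_\delta$, for $\delta\in C$. If $\delta$ is not a limit point of $C$, take the $<_L$-least such node extending the preceding one, if any.

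If $\delta$ is a limit point of $C$, let $t_\delta$ be the union of the earlier nodes. Since $M_\delta=\bigcup_{\gamma\in C\cap\delta}M_\gamma$, it is $\nu$-generic for all $\nu\le\nu_\delta$. The objects $U\rest\delta$, $C\cap\delta$ and $\seq{\nu_\gamma:\gamma\in C\cap\delta}$ can be computed from $L_{\nu_\delta}$ and its Skolem hulls. So $t_\delta$ belongs to every $L_\beta\models\mathrm{ZF}^-$ with $\beta>\nu_\delta$. This includes $N_\delta$ and all $L_\nu$ with $\nu_\delta<\nu\in E_\delta$. Thus $t_\delta\in U_\delta$.

The branch $b=\bigcup_{\delta\in C}t_\delta$ passes through every dense subset of $U$ that belongs to $H=\bigcup_\delta M_\delta$. The nodes off $b$ form a dense set, so $b\notin H$. If $U$ had at most $\omega_1$ cofinal branches, their $<_L$-least enumeration would put them all in $H$. Hence $U$ is a Kurepa tree.
\end{proof}

\section{Concluding remarks}

Besides Corollary \ref{sharp}, there are two further limits to Theorem \ref{main}. First, it fails for the $\omega$-th power. The levels at which two of the $f_\alpha$ split are unbounded in $\kappa$. So for stationarily many $\delta$ of cofinality $\omega$ there is $t_\delta\in(T_\delta)^\omega$ such that the nodes $t_\delta(2n)$ and $t_\delta(2n+1)$ are distinct and split at levels converging to $\delta$. These $t_\delta$ form an antichain. Second, for $\kappa=\omega_1$ one cannot replace ``c.c.c.'' by ``proper and cardinal preserving''. Under CH the poset $Q(U,\vec b)$ is $\sigma$-closed and $\omega_2$-c.c., and the proof of Claim \ref{stat} with a single coordinate shows that it adds a stationary antichain to the given Kurepa tree $U$.

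Lemma \ref{key} also shows that $f_\beta$ is the $\beta$-th canonical function for each $\beta<\lambda$. Clearly $f_\alpha<f_\beta$ on a final segment if $\alpha<\beta$. Suppose that $g<f_\beta$ on a stationary set $S$, and that for each $\alpha<\beta$ there is a club $C_\alpha$ such that $g$ and $f_\alpha$ differ everywhere on $S\cap C_\alpha$. The lemma gives $\delta\in S$ and $M\in G(\delta)$ of height $\delta$ which contains $\beta$ and is closed under $(\alpha,\xi)\mapsto\min(C_\alpha\setminus\xi)$. Then $g(\delta)=f_\alpha(\delta)$ for some $\alpha\in M\cap\beta$, and $\delta\in C_\alpha$, a contradiction. For $\kappa=\omega_1$, the consistency of the existence of these functions is due to Jech and Shelah \cite{js}.

We leave two problems open. If CH fails, then $\cs$ collapses $2^{\aleph_0}$ to $\omega_1$, because all models in a row have the same reals. Can a tree as in Theorem \ref{main} be added over every ground model without collapsing any cardinal? Also, our conditions are infinite when $\kappa>\omega_1$. Can the theorem for $\kappa=\omega_2$ be obtained with finite conditions, for instance with the symmetric systems of two types developed by Gallart \cite{gallart}?

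\end{document}
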